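\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pih}{\hat{\pi}_m}
\newcommand{\piS}{\hat{\pi}^{\mathrm{Sto}}_m}
\newcommand{\dhat}{\hat{\delta}_m}
\newcommand{\hhat}{\hat{h}_m}
\newcommand{\Gm}{\widehat{G}_m}
\newcommand{\Hm}{\widehat{H}_m}
\newcommand{\Phib}{\overline{\Phi}}
\newcommand{\eps}{\varepsilon}

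\title{Asymptotic Efficiency in the Estimation of the Proportion of True Null
Hypotheses: a Proof of the Nguyen--Matias Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive False Discovery Rate controlling procedures rely on an estimate of the
proportion $\pi_0$ of true null hypotheses. When the density of the alternative
$p$-values is non-increasing and vanishes on an unknown interval
$[1-\delta,1]$, this proportion can be estimated at the parametric rate. Nguyen
and Matias showed that the optimal asymptotic variance is
$\pi_0(1/\delta-\pi_0)$, and conjectured that no estimator attains it.

In this paper, we prove this conjecture, both for convergence in distribution
and for the quadratic risk, with no regularity assumption on the estimator. We
then determine exactly which variances can be attained. For a given function
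$w$, the variance $\pi_0(1/w(\delta)-\pi_0)$ is attainable for all $\delta$ if
and only if every $\delta$ satisfies $w\le\delta$ on a right neighborhood of
$\delta$. It follows that (i) the optimal variance can be approached within any
factor $1+\eps$, uniformly in the parameters, and (ii) an estimator with
parametric rate can be efficient for at most countably many values of $\delta$.
Every attainable variance is reached by a kernel estimator whose bandwidth is
derived from a crossing point of the empirical distribution function. The method
is also applied to non-monotone densities and to the estimation of the index of
a Pareto tail with unknown threshold.
\end{abstract}

\noindent\textbf{Keywords:} Multiple testing, proportion of true null
hypotheses, semiparametric efficiency, adaptation, kernel estimators, plug-in
procedures.

\section{Introduction}

In large-scale multiple testing, the $p$-values are commonly modeled as a sample
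from a mixture of the uniform distribution and an unknown alternative
distribution. The weight $\pi_0$ of the uniform component enters the estimation
of the False Discovery Rate (FDR), of $q$-values and of local false discovery
rates. It also determines by how much the procedure of \citet{BH95} can be
improved by a plug-in step \citep{BH00,Storey02,GW04}.

The best accuracy for $\pi_0$ depends on the behavior of the alternative density
near $1$. \citet{Neuvial13} treated the estimator of \citet{SS82} and
\citet{Storey02} as a kernel estimator of the $p$-value density at $1$. He
derived non-parametric rates for vanishing bandwidths, and showed that plug-in
procedures inherit these rates. \citet{NM14} proved that the parametric rate
cannot be reached in quadratic risk when the alternative density vanishes only
on a set of measure zero. When it vanishes on an interval, they constructed
estimators with parametric rate and computed the optimal asymptotic variance.
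They conjectured that no estimator attains this variance. To our knowledge, the
conjecture has remained open.

In this paper, we prove the conjecture, and we obtain a necessary and sufficient
condition for an asymptotic variance to be attainable. Our estimators use the
kernel interpretation of \citet{Neuvial13}. When the density is flat near $1$,
there is no gradual trade-off between bias and variance: the bias is zero up to
an unknown bandwidth, and positive beyond it. Efficiency requires a bandwidth
which converges to this limit without overshooting it. We show that this cannot
be achieved for all densities, and that the same obstruction applies to
arbitrary estimators.

\section{Background and notation}

\subsection{Settings}

We observe independent $p$-values $P_1,\dots,P_m$ with density
$g=\pi_0+(1-\pi_0)g_1$ on $[0,1]$, where $\pi_0\in(0,1)$. Following
\citet{NM14}, we assume that $g_1$ is a continuous, non-increasing density which
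is positive on $[0,1-\delta)$ and null on $[1-\delta,1]$, for some
$\delta\in(0,1)$. Equivalently, $g$ is a continuous, non-increasing probability
density such that
\begin{equation}\label{cond:flat}\tag{Flat}
  g(1)>0\quad\text{and}\quad \{x:\ g(x)=g(1)\}=[1-\delta,1]\,,
\end{equation}
and then $\pi_0=g(1)$. We denote by $\cG_\delta$ the set of these densities, and
we let $\cG=\bigcup_{0<\delta<1}\cG_\delta$. The point $1-\delta$ is called the
\emph{edge} of $g$.

We write $G$ and $\Gm$ for the true and empirical distribution functions, and
$\Phib$ for the standard Gaussian tail function. An \emph{estimator} is a
sequence of measurable functions $\pih$ of $(P_1,\dots,P_m)$. It may not depend
on $g$, and in particular not on $\delta$. Its normalized error is
\[
  Z_m=Z_m(g)=\sqrt m\,\bigl(\pih-\pi_0(g)\bigr)\,.
\]
The estimator is $\sqrt m$-consistent at $g$ if $Z_m(g)$ is bounded in
probability. We say that it \emph{loses the parametric rate} at $g$ if
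$|Z_m(g)|\to+\infty$ in probability along a subsequence.

\subsection{Storey's estimator as a kernel estimator}

For $h\in[0,1]$, let $H(h)=1-G(1-h)$ and $\Hm(h)=1-\Gm(1-h)$. Storey's estimator
with parameter $1-h$ is
\[
  \piS(h)=\Hm(h)/h\,.
\]
It is the estimator of $g(1)$ with a one-sided rectangular kernel and bandwidth
$h$. Its bias is $e(h)/h$, where
\[
  e(h)=H(h)-\pi_0h=\int_{1-h}^1\bigl(g(x)-g(1)\bigr)\,dx\,.
\]
Under \eqref{cond:flat}, $e$ is continuous and non-decreasing, null on
$[0,\delta]$ and positive on $(\delta,1]$. For $h\le\delta$, the variance of
$\sqrt m\,\piS(h)$ equals
\[
  v(\pi_0,h)=\pi_0\left(\frac1h-\pi_0\right).
\]
The function $v(\pi_0,\cdot)$ is positive and decreasing on $(0,1]$.

\subsection{Efficiency and attainable variances}

\citet{NM14} identified $v(\pi_0,\delta)$ as the semiparametric variance bound
in $\cG_\delta$. If $\delta$ were known, the Oracle estimator $\piS(\delta)$
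would attain it. We call an estimator \emph{efficient at} $g\in\cG_\delta$ if
$Z_m(g)\rightsquigarrow\cN(0,\sigma^2)$ with $\sigma^2\le v(\pi_0,\delta)$. This
is weaker than the usual definition, as regularity is not required. The
conjecture states that no estimator is efficient at every $g\in\cG$.

It is convenient to measure a variance by the bandwidth that would produce it.

\begin{definition}[Attainable profile]
Let $D\subset(0,1)$ be non-empty. A \emph{profile} is a function
$w:D\to(0,1]$. It is \emph{attainable} if there exists an estimator such that,
for every $\delta\in D$ and every $g\in\cG_\delta$,
\[
  Z_m(g)\rightsquigarrow\cN\bigl(0,\sigma^2(g)\bigr)
  \quad\text{with}\quad \sigma^2(g)\le v\bigl(\pi_0,w(\delta)\bigr)\,.
\]
\end{definition}

Efficiency corresponds to $w(\delta)=\delta$. We will prove that attainability
is equivalent to the following condition:
\begin{equation}\label{cond:gap}\tag{Gap}
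  \forall\delta\in D,\ \exists\eta>0,\ \forall\delta'\in D\cap[\delta,\delta+\eta),
  \qquad w(\delta')\le\delta\,.
\end{equation}
Taking $\delta'=\delta$ gives $w(\delta)\le\delta$, which is the variance bound.
The rest of \eqref{cond:gap} is the price of not knowing $\delta$.

\begin{remark}[Pointwise and uniform statements]
The conjecture concerns a fixed density as $m\to+\infty$. It is therefore not
settled by showing that the maximal risk of an efficient estimator is large.
Thresholding estimators with an oracle property have unbounded maximal risk
\citep{LP08}, and yet they are efficient at every fixed parameter. We will see
that the same phenomenon occurs here for some sets $D$, and not for others.
\end{remark}

\subsection*{Organization of the paper}

In Section~\ref{sec:upper}, we construct kernel estimators which attain every
profile satisfying \eqref{cond:gap}. In Section~\ref{sec:lower}, we prove that
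no other profile is attainable, which settles the conjecture, and we draw a
consequence for plug-in procedures. Section~\ref{sec:appli} applies the method
to two other models, and Section~\ref{sec:discussion} discusses the scope of the
results. Longer proofs are gathered in the Appendix.

\section{Kernel estimators with a data-driven bandwidth}\label{sec:upper}

We first locate the edge. Let $h_m=1/\ln(m+2)$ and $\eps_m=m^{-1/3}$. The kernel
estimator $\piS(h_m)$ has a vanishing bandwidth, so it is eventually unbiased,
whatever the value of $\delta$. We use it as the slope of a line, and we
consider the last point at which $\Hm$ lies below this line:
\[
  \dhat=\sup\bigl\{h\in[0,1]:\ \Hm(h)\le\piS(h_m)\,h+\eps_m\bigr\}\,.
\]
This is the construction that defines the threshold of a plug-in procedure,
carried out at the other end of the unit interval. Let
\[
  \Omega_m=\bigl\{(1+1/h_m)\,\|\Hm-H\|_\infty\le\eps_m\bigr\}\,.
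\]

\begin{proposition}[One-sided consistency of $\dhat$]\label{prop:edge}
Let $g\in\cG_\delta$. Then $\Prob(\Omega_m^c)=o(1/m)$. As soon as
$h_m\le\delta$, we have on $\Omega_m$
\[
  \dhat\ge\delta\quad\text{and}\quad e(\dhat)\le2\eps_m\,.
\]
In particular, $\dhat\to\delta$ uniformly on $\Omega_m$.
\end{proposition}

Thus $\dhat$ is consistent, but it errs on the side on which the kernel
estimator is biased. Condition~\eqref{cond:gap} is what makes it possible to
round $\dhat$ down to a safe bandwidth. Given a profile $w$, let
\[
  \overline w(x)=\sup\{w(y):\ y\in D,\ y\le x\}\,,
\]
with $\overline w(x)=1$ if this set is empty.

\begin{theorem}[Asymptotic properties of the rounded kernel estimator]
\label{thm:upper}
Assume that $w$ satisfies \eqref{cond:gap}, and let
\[
  \pih=1\wedge\piS(\hhat)\,,\qquad \hhat=\overline w(\dhat+1/m)\,.
\]
Let $\delta\in D$, $g\in\cG_\delta$ and
$h_0=\lim_{x\downarrow\delta}\overline w(x)$. Then $w(\delta)\le h_0\le\delta$,
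and
\[
  Z_m\rightsquigarrow\cN\bigl(0,v(\pi_0,h_0)\bigr)\,,\qquad
  \E[Z_m^2]\to v(\pi_0,h_0)\,.
\]
In particular, $w$ is attainable.
\end{theorem}

The bound itself can be reached if the density is known to leave its minimum at
some prescribed speed, however slow. Given a function
$\omega:(0,1)\to(0,+\infty)$, we consider the condition
\begin{equation}\label{cond:edge}\tag{Edge}
  \liminf_{u\downarrow0}\ e(\delta+u)/\omega(u)>0\,.
\end{equation}

\begin{proposition}[Efficiency under an edge condition]\label{prop:modulus}
For any $\omega$ and any positive sequence $a_m\to+\infty$, there exists an
estimator which is efficient at every $g\in\cG$ satisfying \eqref{cond:edge},
and such that $Z_m(g)=O_P(a_m)$ for every $g\in\cG$.
\end{proposition}

The choice $\omega(u)=e^{-1/u}$ covers all piecewise polynomial densities of
$\cG$. More generally, it covers all those that have a non-zero left derivative
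of some order at the edge. The next section shows that $O_P(a_m)$ cannot be
replaced by $O_P(1)$ for this choice.

\section{Non-existence of efficient estimators}\label{sec:lower}

Let $\cC$ denote either the class of $C^\infty$ functions on $[0,1]$, or the
class of continuous, piecewise polynomial functions on $[0,1]$.

\begin{theorem}[Loss of the parametric rate]\label{thm:lower}
Let $1>\delta_1\ge\delta_2\ge\dots$ converge to $\delta>0$. Let $O$ be an open
subset of $C[0,1]$, for the uniform norm, that meets $\cC\cap\cG_{\delta_1}$.
Assume that, for every $k$ and every $g\in O\cap\cC\cap\cG_{\delta_k}$, an
estimator satisfies
\[
  Z_m(g)\rightsquigarrow\cN\bigl(0,\sigma^2(g)\bigr)
  \quad\text{with}\quad\sigma^2(g)<v(\pi_0,\delta_{k+1})\,.
\]
Then this estimator loses the parametric rate at some $g\in O\cap\cG_\delta$.
If $\cC$ is the class of $C^\infty$ functions, this density can be chosen in
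$\cC$.
\end{theorem}

The proof has two steps. First, an estimator whose variance at
$g\in\cG_{\delta_k}$ is less than $v(\pi_0,\delta_{k+1})$ makes an arbitrarily
large normalized error at some contiguous density of $\cG_{\delta_{k+1}}$. This
is the argument used by \citet{Bahadur64} against superefficiency. Second, such
perturbations are accumulated, at widely separated sample sizes, into a single
density. Constructions of this type are classical in proofs of arbitrarily slow
convergence \citep{Devroye83,RB90}. The point specific to our problem is that
the edge moves at each step but converges, so that the limit remains in the
model.

Combining Theorems~\ref{thm:upper} and~\ref{thm:lower} yields the main result of
the paper.

\begin{corollary}[Characterization of attainable variances]\label{cor:main}
A profile is attainable if and only if it satisfies \eqref{cond:gap}. In
particular, no estimator is efficient at every $g\in\cG$.
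\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:upper}. Assume that $w$ is attained by some
estimator, and that \eqref{cond:gap} fails at $\delta\in D$. If
$w(\delta)>\delta$, let $\delta_k=\delta$ for all $k$. Otherwise, there are
points $\delta'\in D$, arbitrarily close to $\delta$ on the right, such that
$w(\delta')>\delta$. Among them we choose inductively a sequence
$\delta_k\downarrow\delta$ with $\delta_{k+1}<w(\delta_k)$. In both cases,
$v(\pi_0,w(\delta_k))<v(\pi_0,\delta_{k+1})$ for all $k$. By
Theorem~\ref{thm:lower}, the estimator loses the parametric rate at some
$g\in\cG_\delta$. This is a contradiction, because $\delta\in D$. Finally,
$w(\delta)=\delta$ violates \eqref{cond:gap} on $D=(0,1)$.
\end{proof}

These results have the following consequences, which are summarized in
Table~\ref{tab:summary}.
\begin{itemize}
\item \emph{The bound is an infimum which is not attained.} For $\eps>0$, the
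profile $w(\delta)=\delta/(1+\eps(1-\delta))$ is continuous and less than
$\delta$, so it satisfies \eqref{cond:gap}. Moreover, for all $\pi_0$ and
$\delta$,
\[
  \frac{v(\pi_0,w(\delta))}{v(\pi_0,\delta)}
  =1+\eps\,\frac{1/\delta-1}{1/\delta-\pi_0}\le1+\eps\,.
\]
\item \emph{Efficiency is a property of the order of $D$.} An estimator which is
efficient on $\bigcup_{\delta\in D}\cG_\delta$ exists if and only if no point of
$D$ is the limit of a strictly decreasing sequence in $D$. For instance, there
is one for $D=\{1/2\}\cup\{1/2-1/k:k\ge3\}$, and there is none for
$D=\{1/2\}\cup\{1/2+1/k:k\ge3\}$.
\item \emph{Efficiency is exceptional.} Consider an estimator which is
$\sqrt m$-consistent on $\cG$, and the set of those $\delta$ for which it is
efficient on $\cG_\delta$. By Theorem~\ref{thm:lower}, this set contains no
strictly decreasing sequence with a positive limit. Each of its points is thus
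followed by a gap, so it is at most countable.
\item \emph{There is no best profile.} If $w$ is attainable on $(0,1)$, then
$w(\delta_0)<\delta_0$ for some $\delta_0$. The strictly better profile
$w\vee\delta_0\ind{[\delta_0,1)}$ also satisfies \eqref{cond:gap}.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Requirement & Densities & Achievable \\ \hline
Variance $\le(1+\eps)\,v(\pi_0,\delta)$ & $\cG$ & yes\\
Efficiency & $\cG$, or $\cG\cap C^\infty$ & no\\
Efficiency & $\delta\in D$ & iff $D$ has a gap after each point\\
Efficiency, and $Z_m=O_P(a_m)$ on $\cG$ & piecewise polynomial
  & yes, for any $a_m\to+\infty$\\
Efficiency, and $Z_m=O_P(1)$ on $\cG$ & piecewise polynomial & no\\
\end{tabular}
\caption{Asymptotic performances that a single estimator of $\pi_0$ can and
cannot achieve.}
\label{tab:summary}
\end{table}

Efficiency may also be defined through the quadratic risk, without requiring a
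limit distribution. The conclusion is the same.

\begin{theorem}[Quadratic risk]\label{thm:risk}
Let $(\delta_k)$ be a strictly decreasing sequence in $(0,1)$ with limit
$\delta>0$. Assume that an estimator satisfies
$\limsup_m\E[Z_m(g)^2]\le v(\pi_0,\delta_k)$ for every $k$ and every
$g\in\cG_{\delta_k}$. Then it loses the parametric rate at some
$g\in\cG_\delta$. In particular, no estimator has asymptotic risk at most
$v(\pi_0,\delta(g))$ at every $g\in\cG$.
\end{theorem}

\paragraph{Plug-in procedures.}
Let $\alpha\in(0,1)$ be a target FDR level. If $\delta$ were known, one could
use the plug-in threshold
\[
  \hat\tau_m^{\delta}=\sup\bigl\{t\in[0,1]:\ \Gm(t)\ge\piS(\delta)\,t/\alpha\bigr\}\,.
\]
We focus on $O_\alpha=\{g:\ \alpha<g(1)<\alpha g(0)\}$. There $\alpha$ is less
than $\pi_0$, and greater than the critical value $\pi_0/g(0)$
\citep{Chi07,Neuvial13}. \citet{Neuvial13} transfers the accuracy of an
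estimator of $\pi_0$ to the associated threshold. Here we use the transfer in
the opposite direction.

\begin{corollary}[The Oracle bandwidth cannot be mimicked]\label{cor:plugin}
No data-driven threshold $\hat t_m$ satisfies
$\hat t_m-\hat\tau_m^{\delta(g)}=o_P(m^{-1/2})$ for every
$g\in\cG\cap O_\alpha$.
\end{corollary}

\begin{proof}
Let $g\in\cG_\delta\cap O_\alpha$. As $G$ is concave and
$g(0)>\pi_0/\alpha>1$, the function $G(t)-\pi_0t/\alpha$ is positive on
$(0,\tau)$ and negative on $(\tau,1]$, for some $\tau\in(0,1)$. Hence
$\hat\tau_m^\delta\to\tau$ in probability, and
$\piS(\delta)=\alpha\Gm(\hat\tau_m^\delta)/\hat\tau_m^\delta$ with probability
tending to $1$.

Suppose that $\hat t_m$ exists. As $G$ is Lipschitz and the empirical process is
asymptotically equicontinuous, we get
$\alpha\Gm(\hat t_m)/\hat t_m=\piS(\delta)+o_P(m^{-1/2})$. This estimator is
then efficient on $\cG\cap O_\alpha$. The set $O_\alpha$ is open, and it
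contains smooth densities of $\cG_{\delta_1}$ for $\delta_1$ close to $1$.
Theorem~\ref{thm:lower}, applied to a sequence that decreases strictly from
$\delta_1$ to $\delta_1/2$, gives a contradiction.
\end{proof}

\section{Application to other models}\label{sec:appli}

\subsection{Non-monotone densities}

When $g$ is not assumed to be monotone, the identifiable parameter is
$\pi_0=\operatorname{ess\,inf}g$. The negative result of \citet{NM14} applies
when the set on which this infimum is attained has measure zero. It is natural
to expect that a positive measure suffices for the parametric rate. This is not
the case, even for smooth densities.

\begin{theorem}[Intervals versus sets of positive measure]\label{thm:nonmon}
\leavevmode
\begin{enumerate}
\item For an interval $J=(a,b]\subset[0,1]$, write $\Gm(J)=\Gm(b)-\Gm(a)$. The
estimator
\[
  \pih=\inf_J\left\{\frac{\Gm(J)}{|J|}+\frac1{\sqrt m\,|J|^2}\right\}
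\]
is $\sqrt m$-consistent at every density that is equal to its essential infimum
on some interval.
\item Let $\delta_0<1$. Every estimator loses the parametric rate at some
$C^\infty$ density $g$ such that $0<\min g<1$ and $\{g=\min g\}$ has measure at
least $\delta_0$.
\end{enumerate}
\end{theorem}

The estimator in the first part is a variant of the penalized estimators of
\citet{BLS10}. The second part is the one that requires the method of
Section~\ref{sec:lower}.

\subsection{Pareto tails with an unknown threshold}

The model of \citet{CSN09} assumes an exact power law beyond an unknown
threshold. On the logarithmic scale, we observe independent copies of $X\ge0$.
We assume that the hazard rate $r$ of $X$ is continuous, positive, and equal to
a constant $\beta$ on some half-line $[u,+\infty)$. We take $u=u(r)\ge0$ as
small as possible. The estimator of \citet{Hill75} with threshold $x$ is
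\[
  \hat\beta_m(x)=\frac{\sum_i\ind{X_i>x}}{\sum_i(X_i-x)_+}\,.
\]
For $x\ge u$, its asymptotic variance is $\beta^2/\Prob(X>x)$. The threshold
selection rule of \citet{CSN09} is known to be less accurate than the Oracle
choice $x=u$ \citep{DJRW20}. Some loss is in fact unavoidable for any estimator,
although it can be made small.

\begin{proposition}[Estimation of the tail index]\label{prop:pareto}
\leavevmode
\begin{enumerate}
\item No estimator $\hat\beta_m$ satisfies, for all such $r$,
$\sqrt m(\hat\beta_m-\beta)\rightsquigarrow\cN(0,\sigma^2(r))$ with
$\sigma^2(r)\le\beta^2/\Prob(X>u)$.
\item For any $\eta>0$, there is an estimator which is asymptotically Gaussian
with variance $\beta^2/\Prob(X>u+\eta)$ for all such $r$.
\end{enumerate}
\end{proposition}

\section{Concluding remarks}\label{sec:discussion}

The variance bound of \citet{NM14} is sharp, and it is not attained. In
practical terms, the choice is between two kinds of estimators. One may give up
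a fixed, arbitrarily small fraction of the flat part of the density, and obtain
a Gaussian limit everywhere. Alternatively, one may insist on efficiency for
densities with a regular edge, and lose the parametric rate at some other
densities of the model.

Our results have the following limitations. As in the conjecture, they are
pointwise: we make no claim on the uniformity of the convergence in
Theorem~\ref{thm:upper}. We also make no claim of finite-sample FDR control for
the associated plug-in procedures. For the quadratic risk, we have proved that
the bound is approached and not attained, but we have not characterized all
attainable risk functions. Finally, the perturbations used in
Theorem~\ref{thm:lower} preserve monotonicity and smoothness, but not convexity.
The attainable variances under a convexity constraint remain to be determined.

\appendix
\section*{Appendix}

\section{Asymptotic properties of the kernel estimators}

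We use the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality
$\Prob(\sqrt m\|\Gm-G\|_\infty>x)\le2e^{-2x^2}$ \citep{Massart90}, and Donsker's
theorem.

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
By the DKW inequality,
$\Prob(\Omega_m^c)\le2\exp\{-2m^{1/3}(1+\ln(m+2))^{-2}\}=o(1/m)$. If
$h_m\le\delta$, then $|\piS(h_m)-\pi_0|\le\|\Hm-H\|_\infty/h_m$. Therefore, on
$\Omega_m$,
\[
  \bigl|\Hm(h)-\piS(h_m)\,h-e(h)\bigr|\le\eps_m\qquad\text{for all }h\in[0,1]\,.
\]
Since $e(\delta)=0$, the point $\delta$ belongs to the set that defines $\dhat$.
Every point $h$ of this set satisfies $e(h)\le2\eps_m$, and so does $\dhat$, by
continuity of $e$. The last claim follows because $e$ is non-decreasing, and
positive on $(\delta,1]$.
\end{proof}

\begin{lemma}[Random bandwidths]\label{lm:bandwidth}
Let $g\in\cG_\delta$ and $h_0\in(0,\delta]$. Assume that $\hhat\le\delta$ on
$\Omega_m$ for large $m$, and that $\hhat\to h_0$ uniformly on $\Omega_m$. Then
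$\pih=1\wedge\piS(\hhat)$ satisfies $Z_m\rightsquigarrow\cN(0,v(\pi_0,h_0))$ and
$\E[Z_m^2]\to v(\pi_0,h_0)$.
\end{lemma}

\begin{proof}
On $\Omega_m$ and for large $m$, we have $e(\hhat)=0$, so that
\[
  \sqrt m\,\bigl(\piS(\hhat)-\pi_0\bigr)=\sqrt m\,(\Hm-H)(\hhat)/\hhat\,.
\]
By asymptotic equicontinuity, the right-hand side equals
$\sqrt m(\Hm-H)(h_0)/h_0+o_P(1)$, which has the stated limit. As $\pi_0<1$, the
truncation at $1$ is inactive with probability tending to $1$, and it can only
decrease the error.

For large $m$, we have $|Z_m|\le2\sqrt m\|\Hm-H\|_\infty/h_0$ on $\Omega_m$, and
$Z_m^2\le m$ on $\Omega_m^c$. By the DKW inequality and
Proposition~\ref{prop:edge}, the sequence $(Z_m^2)$ is uniformly integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eta$ be given by \eqref{cond:gap} at $\delta$. For $y\in D$, we have
$w(y)\le y\le\delta$ if $y\le\delta$, and $w(y)\le\delta$ if
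$\delta<y<\delta+\eta$. Hence $\overline w$ is non-decreasing on
$(\delta,\delta+\eta)$, with values in $[w(\delta),\delta]$. By
Proposition~\ref{prop:edge}, $\dhat+1/m$ is greater than $\delta$ on $\Omega_m$
for large $m$, and it converges to $\delta$ uniformly on $\Omega_m$.
Lemma~\ref{lm:bandwidth} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modulus}]
Choose $u_m\to0$ so slowly that $\eps_m/\omega(u_m)\to0$, and let
$\hhat=(\dhat-u_m)\vee h_m$. Under \eqref{cond:edge}, $e(\delta+u_m)>2\eps_m$
for large $m$. Proposition~\ref{prop:edge} then yields
$\delta-u_m\le\hhat\le\delta$ on $\Omega_m$. By Lemma~\ref{lm:bandwidth},
$1\wedge\piS(\hhat)$ is efficient at $g$.

Let $\tilde\pi_m$ be the estimator of Theorem~\ref{thm:upper} for
$w(\delta)=\delta/2$, which is $\sqrt m$-consistent on $\cG$. We project
$1\wedge\piS(\hhat)$ onto the interval with center $\tilde\pi_m$ and radius
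$a_m/\sqrt m$. The normalized error of the resulting estimator is $O_P(a_m)$ on
$\cG$. Under \eqref{cond:edge}, the projection is inactive with probability
tending to $1$.
\end{proof}

\section{Lower bounds}

\subsection{Two general lemmas}

In this subsection, $T$ is a real parameter, $\hat T_m$ is an estimator based on
$m$ independent observations with density $g$, and
$Z_m(g)=\sqrt m(\hat T_m-T(g))$. For $M\ge2$, we call the pair $(m,g)$ an
\emph{$M$-miss} if
\[
  m\ge M\quad\text{and}\quad\Prob_g\bigl(|Z_m(g)|\le M\bigr)<1/M\,.
\]

\begin{lemma}[Producing a miss]\label{lm:miss}
Let $0<I\le\bar I$. For each $t>0$, let $g_{m,t}$ be densities with the same
support as $g$, such that $|T(g_{m,t})-T(g)|=t/\sqrt m$. Assume that the
log-likelihood ratio $\Lambda_m$ of $g_{m,t}^{\otimes m}$ to $g^{\otimes m}$
satisfies $\Lambda_m\rightsquigarrow\cN(-t^2I/2,t^2I)$ under $g$. Let
$L(t)=\exp(t^2\bar I/2+t^{3/2})$.
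\begin{enumerate}
\item For $t>M$, along any subsequence,
\[
  \limsup_m\Prob_{g_{m,t}}\bigl(|Z_m(g_{m,t})|\le M\bigr)
  \le L(t)\limsup_m\Prob_g\bigl(|Z_m(g)|\ge t-M\bigr)
  +\Phib\Bigl(\sqrt{t/\bar I}\Bigr).
\]
\item If $Z_m(g)\rightsquigarrow\cN(0,\sigma^2)$ with $\sigma^2\bar I<1$, then
for every $M$ there exists $t$ such that $(m,g_{m,t})$ is an $M$-miss for all
large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The event $\{|Z_m(g_{m,t})|\le M\}$ is contained in $A_m=\{|Z_m(g)|\ge t-M\}$,
and
\[
  \Prob_{g_{m,t}}(A_m)\le L(t)\,\Prob_g(A_m)
  +\Prob_{g_{m,t}}\bigl(\Lambda_m>\ln L(t)\bigr)\,.
\]
By Le Cam's third lemma \citep[Chapter~6]{vdV98},
$\Lambda_m\rightsquigarrow\cN(t^2I/2,t^2I)$ under $g_{m,t}$. The limit of the
last probability is therefore at most $\Phib(\sqrt{t/\bar I})$, which proves 1.

For 2., we have $\limsup_m\Prob_g(A_m)\le2\exp\{-(t-M)^2/(2\sigma^2)\}$, the
bound being $0$ if $\sigma=0$. As $\bar I<1/\sigma^2$, the right-hand side of
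1.\ tends to $0$ as $t\to+\infty$.
\end{proof}

\begin{lemma}[Accumulating misses]\label{lm:accumulate}
Let $\cX$ be a complete metric space of probability densities. Assume that
convergence in $\cX$ implies convergence in $L^1$, and that $T$ is continuous on
$\cX$. Let $(\cX_k)_{k\ge1}$ be subsets of $\cX$ with $\cX_1\ne\emptyset$, and
let each $g\in\cX_k$ be assigned an open neighborhood $U_k(g)$. Assume that, for
every $k$, every neighborhood of every $g\in\cX_k$ contains some
$g'\in\cX_{k+1}$ such that $(m,g')$ is a $(k+1)$-miss for some $m$.

Then there is a sequence $g^{(k)}\in\cX_k$ converging to some
$g^*\in\bigcap_kU_k(g^{(k)})$, and $\hat T_m$ loses the parametric rate at
$g^*$.
\end{lemma}

\begin{proof}
Fix $m$ and $M$. If $f_n\to f$ in $\cX$, then
$f_n^{\otimes m}\to f^{\otimes m}$ in $L^1$, and $T(f_n)\to T(f)$. By Fatou's
lemma, $f\mapsto\Prob_f(|Z_m(f)|>M)$ is lower semicontinuous. Hence the set of
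those $f$ for which $(m,f)$ is an $M$-miss is open.

Choose $g^{(1)}\in\cX_1$ and a closed ball $B_1\subset U_1(g^{(1)})$ centered at
$g^{(1)}$. Given a ball $B_k$ centered at $g^{(k)}\in\cX_k$, the assumption
provides a $(k+1)$-miss $(m_{k+1},g^{(k+1)})$, with $g^{(k+1)}\in\cX_{k+1}$ in
the interior of $B_k$. We choose a closed ball
$B_{k+1}\subset B_k\cap U_{k+1}(g^{(k+1)})$ centered at $g^{(k+1)}$, with
positive radius at most $2^{-k}$, such that $(m_{k+1},f)$ is a $(k+1)$-miss for
all $f\in B_{k+1}$. By completeness, these balls have a common point
$g^*=\lim_kg^{(k)}$. For every $k\ge2$, we have $m_k\ge k$ and
$\Prob_{g^*}(|Z_{m_k}(g^*)|\le k)<1/k$.
\end{proof}

\subsection{Moving the edge}

\begin{lemma}[Nearly least favorable directions]\label{lm:direction}
Let $g\in\cG_\delta$, $0<\delta'\le\delta$ and $\bar I>1/v(\pi_0,\delta')$.
There exists a continuous function $\psi$ such that
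\[
  0<\int_0^1\psi^2/g<\bar I\,,
\]
and such that, for $0<s<\pi_0$, we have $g+s\psi\in\cG_{\delta'}$ and
$\pi_0(g+s\psi)=\pi_0-s$. If $g\in\cC$, then $\psi$ can be chosen in $\cC$.
\end{lemma}

\begin{proof}
Let $\vartheta(y)=e^{-1/y}\ind{y>0}$, or $\vartheta(y)=1\wedge y_+$ in the
piecewise polynomial case. Let $\chi_n(x)=\vartheta(n(1-\delta'-x))$, and
\[
  \psi_n=-1+\chi_n\,(1+\kappa_ng)\,,\qquad
  \kappa_n=\frac{1-\int\chi_n}{\int\chi_ng}>0\,.
\]
Then $\int\psi_n=0$. The function $\psi_n$ is non-increasing, because $\chi_n$
and $1+\kappa_ng$ are non-negative and non-increasing. It equals $-1$ exactly on
$[1-\delta',1]$, which is contained in $[1-\delta,1]$. This proves the claims
about $g+s\psi_n$, and $\psi_n\in\cC$ if $g\in\cC$.

As $n\to+\infty$, $\chi_n\to\ind{[0,1-\delta')}$ pointwise. Since $g=\pi_0$ on
$[1-\delta',1]$, we get $\kappa_n\to\kappa=\delta'/(1-\pi_0\delta')$. Thus
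$\psi_n\to\kappa g$ on $[0,1-\delta')$, and by dominated convergence,
\[
  \int\frac{\psi_n^2}{g}\ \longrightarrow\
  \kappa^2(1-\pi_0\delta')+\frac{\delta'}{\pi_0}
  =\frac{\delta'}{\pi_0(1-\pi_0\delta')}=\frac1{v(\pi_0,\delta')}\,.
\]
It suffices to take $\psi=\psi_n$ with $n$ large.
\end{proof}

As $\psi/g$ is bounded and centered under $g$, a Taylor expansion of the
logarithm shows that the densities $g_{m,t}=g+t\psi/\sqrt m$ satisfy the
assumptions of Lemma~\ref{lm:miss} for large $m$, with $I=\int\psi^2/g$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In the piecewise polynomial case, let $\cX$ be the set of continuous densities
on $[0,1]$, with the uniform metric. In the smooth case, let $\cX$ be the set of
$C^\infty$ densities, with a complete metric for the uniform convergence of all
derivatives. Let $T(f)=f(1)$ and $\cX_k=O\cap\cC\cap\cG_{\delta_k}$. With
$x_k=(1-\delta_k)k/(k+1)$, the set
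\[
  U_k=\{f\in\cX\cap O:\ f(x_k)>f(1)>0\}
\]
is an open neighborhood of every point of $\cX_k$.

Let $g\in\cX_k$, and choose $\bar I$ such that
$\sigma^2(g)<1/\bar I<v(\pi_0,\delta_{k+1})$. Let $\psi\in\cC$ be given by
Lemma~\ref{lm:direction} for $\delta'=\delta_{k+1}$. By Lemma~\ref{lm:miss}(2),
there is $t$ such that $(m,g+t\psi/\sqrt m)$ is a $(k+1)$-miss for all large
$m$. These densities converge to $g$ in $\cX$, and they eventually belong to
$\cX_{k+1}$.

Lemma~\ref{lm:accumulate} thus provides a density $g^*\in O$ at which the
parametric rate is lost. As a uniform limit of densities
$g^{(k)}\in\cG_{\delta_k}$, it is continuous, non-increasing, and constant on
$[1-\delta,1]$. As $g^*\in U_k$ for all $k$ and $x_k\to1-\delta$, we have
$g^*>g^*(1)>0$ on $[0,1-\delta)$. Hence $g^*\in\cG_\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:risk}}

Projecting $\pih$ onto $[0,1]$ can only decrease its error, so we may assume
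that $\pih\in[0,1]$. We apply Lemma~\ref{lm:accumulate} in the space of
continuous densities, with $\cX_k=\cG_{\delta_k}$, and with the sets $U_k$ of
the previous proof for $O=C[0,1]$. The limit then belongs to $\cG_\delta$ as
before, so we only have to produce the misses. Fix $k$, $g\in\cG_{\delta_k}$ and
$\rho>0$, and let $M=k+1$ and $v_0=v(\pi_0,\delta_k)$.

\paragraph{Choice of the constants.}
Choose $\sigma$ and $\bar I$ such that
$v_0<\sigma^2<1/\bar I<v(\pi_0,\delta_{k+1})$. Then choose $t>M+1$ and, after
that, $\zeta>0$, such that
\begin{equation}\label{eq:constants}
  L(t)\left\{2\Phib\Bigl(\frac{t-M-1}{\sigma}\Bigr)+3\zeta\right\}
  +\Phib\Bigl(\sqrt{t/\bar I}\Bigr)<\frac1M\,,\qquad v_0+\zeta<\sigma^2\,.
\end{equation}
Lemma~\ref{lm:direction} with $\delta'=\delta_k$ provides a direction $\psi$
such that $v_0^2\int\psi^2/g<v_0+\zeta$. Let $g^s=g+s\psi$ and
$I(s)=\int\psi^2/g^s$. There exists $s_0>0$ such that, for all $s\in(0,s_0)$, we
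have $g^s\in\cG_{\delta_k}$, $\|g^s-g\|_\infty<\rho/2$, and
\[
  v_0^2I(s)<v_0+\zeta\,,\qquad v(\pi_0-s,\delta_k)<v_0+\zeta\,,\qquad
  v(\pi_0-s,\delta_{k+1})>1/\bar I\,.
\]
Below, $\E_s$ is the expectation under $g^s$, $Z_m=Z_m(g^s)$, and
$S_m=m^{-1/2}\sum_i\psi(P_i)/g^s(P_i)$.

\paragraph{The estimator is nearly linear at some $g^s$.}
The function $s\mapsto\E_s[Z_m^2]$ is continuous. The sets
\[
  \{s\in(0,s_0):\ \E_s[Z_m^2]\le v_0+\zeta\text{ for all }m\ge N\}\,,
  \qquad N\ge1\,,
\]
are therefore closed in $(0,s_0)$, and they cover it by assumption. By Baire's
theorem, one of them contains an interval. Let $q$ be a $C^1$ probability
density with compact support in this interval. We integrate by parts in $s$, as
in the proof of the van Trees inequality \citep{GL95}. Since
$\partial_s(\pih-\pi_0+s)=1$, we obtain
\[
  \int\E_s[Z_mS_m]\,q(s)\,ds+\frac1{\sqrt m}\int\E_s[Z_m]\,q'(s)\,ds=-1\,.
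\]
The second term tends to $0$. As $\E_s[S_m^2]=I(s)$, it follows that
\[
  \limsup_m\int\E_s\bigl[(Z_m+v_0S_m)^2\bigr]\,q(s)\,ds
  \le(v_0+\zeta)-2v_0+(v_0+\zeta)=2\zeta\,.
\]
By Fatou's lemma, there exist $s\in(0,s_0)$ and a subsequence along which
$\E_s[(Z_m+v_0S_m)^2]<3\zeta$. Under $g^s$, the variable $v_0S_m$ is
asymptotically centered Gaussian, with variance $v_0^2I(s)<\sigma^2$. By
Markov's inequality, along this subsequence,
\[
  \limsup_m\Prob_{g^s}\bigl(|Z_m|\ge t-M\bigr)
  \le2\Phib\Bigl(\frac{t-M-1}{\sigma}\Bigr)+3\zeta\,.
\]

\paragraph{Conclusion.}
Lemma~\ref{lm:direction}, applied to $g^s$ with $\delta'=\delta_{k+1}$, provides
a direction $\tilde\psi$ such that $\int\tilde\psi^2/g^s<\bar I$. By
Lemma~\ref{lm:miss}(1) and \eqref{eq:constants}, the pair
$(m,g^s+t\tilde\psi/\sqrt m)$ is an $M$-miss for all large $m$ in the
subsequence. For large $m$, this density belongs to $\cG_{\delta_{k+1}}$ and
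lies within $\rho$ of $g$. \qed

\section{Proofs for the other models}

\begin{proof}[Proof of Theorem~\ref{thm:nonmon}]
1. Let $\Delta_m=\sqrt m\|\Gm-G\|_\infty=O_P(1)$. For every $J$, we have
$G(J)\ge\pi_0|J|$ and $|\Gm(J)-G(J)|\le2\Delta_m/\sqrt m$. If $g=\pi_0$ on an
interval of length $\ell$, then
\[
  -\Delta_m^2=\inf_y\,(y^2-2\Delta_my)\le Z_m\le2\Delta_m/\ell+1/\ell^2\,.
\]

2. Let $\cX$ be the space of $C^\infty$ densities, $T(f)=\min f$, and
$U_k=\{f:\ 0<\min f<1\}$. For every $k$, let $\cX_k$ be the set of those
$f\in U_k$ which equal their minimum on a finite union of closed intervals of
total length greater than $\delta_0$. Fix $g\in\cX_k$, with such a union $J$,
and let $M=k+1$. We look for an $M$-miss in $\cX_{k+1}$ close to $g$.

Choose $\eta\in(0,1)$ such that $(1-\eta)|J|>\delta_0$. Let $B\ge0$ be a
$1$-periodic $C^\infty$ function with mean $1$, which vanishes on $[0,1-\eta]$.
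The functions $\psi_n(x)=B(nx)-1$, $n\ge1$, are uniformly bounded, have integral
$0$, and converge weakly to $0$ in $L^2$. For large $n$, the set
$J\cap\{x:\ nx\in\mathbb Z+[0,1-\eta]\}$ has measure greater than $\delta_0$.
For such $n$ and small $s>0$, the density $g+s\psi_n$ thus belongs to
$\cX_{k+1}$, and its minimum is $\pi_0-s$.

Let $t=3M$ and $C=\sup_n\int\psi_n^2/g$. We use a mixture over nearly orthogonal
directions, as is usual in non-parametric testing \citep{IS03}. Choose $N$ and
$\zeta>0$ such that $e^{t^2C}/N+e^{t^2\zeta}-1<1/(4M)^2$. By weak convergence,
there are large indices $n_1,\dots,n_N$ such that the numbers
$c_{ij}=\int\psi_{n_i}\psi_{n_j}/g$ satisfy $|c_{ij}|\le\zeta$ for $i\ne j$. Let
$Q_m$ be the average of the $N$ product measures
$(g+t\psi_{n_i}/\sqrt m)^{\otimes m}$. For large $m$,
\[
  \chi^2\bigl(Q_m,g^{\otimes m}\bigr)
  =\frac1{N^2}\sum_{i,j}\Bigl(1+\frac{t^2c_{ij}}m\Bigr)^m-1<\frac1{(4M)^2}\,,
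\]
so the total variation distance between these measures is less than $1/(4M)$.
There are two cases.

Suppose first that $\limsup_m\Prob_g(|Z_m(g)|\ge t-M)<1/(2M)$ for some $t>M$.
The above construction is valid for any $t$, and we carry it out for this one.
For large $m$, we get $Q_m(|Z_m(g)|\ge t-M)<1/M$. The same inequality holds
under one of the $N$ components $g'=g+t\psi_{n_i}/\sqrt m$, and $(m,g')$ is then
an $M$-miss. All $N$ components converge to $g$ in $\cX$, as required.

Otherwise, $Z_m(g)$ is not bounded in probability, and we use a deterministic
choice among many shifts. Let $K>4M$ be an integer. We apply the above
construction to each of the values $t_l=3Ml$, $1\le l\le K$, and we denote by
$Q_{m,l}$ the resulting mixtures. The events
$A_{m,l}=\{|Z_m(g)+t_l|\le M\}$ are disjoint, so one of them satisfies
$\Prob_g(A_{m,l})\le1/K<1/(4M)$. For large $m$, this gives
$Q_{m,l}(A_{m,l})<1/M$. Hence $\Prob_{g'}(A_{m,l})<1/M$ for one component $g'$
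of $Q_{m,l}$. As $Z_m(g')=Z_m(g)+t_l$, the pair $(m,g')$ is an $M$-miss. The
finitely many candidates for $g'$ again converge to $g$ in $\cX$.

Lemma~\ref{lm:accumulate} now provides $g^*=\lim_kg^{(k)}$, at which the
parametric rate is lost. Any point at which infinitely many of the $g^{(k)}$
attain their minimum is a minimizer of $g^*$. By Fatou's lemma, the set of such
points has measure at least $\delta_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pareto}]
1. Assume that such an estimator exists. We identify a density with its hazard
rate. Let $\cX$ be the set of continuous functions $r\ge1$ on $[0,+\infty)$
which are constant on $[1,+\infty)$, with the uniform metric. It is complete,
and convergence in $\cX$ implies convergence of the densities in $L^1$, by
Scheff\'e's lemma. Let $T(r)=r(1)$, $U_k=\cX$, and $\cX_k=\{r\in\cX:\ u(r)<1\}$.

Fix $r\in\cX_k$ and $u'\in(u,1)$. Let $\varphi$ be equal to $0$ on $[0,u]$,
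equal to $1$ on $[u',+\infty)$, and linear in between. Then
$r_{m,t}=r+t\varphi/\sqrt m$ belongs to $\cX_{k+1}$, converges to $r$, and has
tail index $\beta+t/\sqrt m$. The log-likelihood ratio is
\[
  \Lambda_m=\sum_{i=1}^m\left\{\ln\Bigl(1+\frac{t\,\varphi(X_i)}{\sqrt m\,r(X_i)}\Bigr)
  -\frac t{\sqrt m}\int_0^{X_i}\varphi\right\}.
\]
An integration by parts shows that $\varphi(X)/r(X)-\int_0^X\varphi$ is
centered, with variance
\[
  I=\E\bigl[\varphi(X)^2/r(X)^2\bigr]=\E[\varphi(X)^2]/\beta^2<\Prob(X>u)/\beta^2\,.
\]
A Taylor expansion yields $\Lambda_m\rightsquigarrow\cN(-t^2I/2,t^2I)$, and we
have $\sigma^2(r)I<1$. By Lemmas~\ref{lm:miss}(2) and~\ref{lm:accumulate}, the
estimator loses the parametric rate at some $r^*\in\cX$. This is a
contradiction.

2. Let $\overline F$ and $\overline F_m$ be the true and empirical survival
functions, and let
\[
  \hat u_m=\inf\Bigl\{x\ge0:\ \exists\,C,b>0,\
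  \sup_{y\ge x}\bigl|\overline F_m(y)-Ce^{-by}\bigr|\le m^{-1/3}\Bigr\}\,.
\]
On the event $\{\|\overline F_m-\overline F\|_\infty\le m^{-1/3}\}$, whose
probability tends to $1$, we have $\hat u_m\le u$. For $0\le x<u$, the function
$\overline F$ is not exponential on $[x,+\infty)$, by minimality of $u$. It is
not a uniform limit of exponential functions on this half-line either, since
their values at $x$ and $x+1$ would force their parameters to converge. Hence
$\hat u_m\ge x$ with probability tending to $1$, and $\hat u_m\to u$ in
probability.

The classes of functions $\ind{\cdot>x}$ and $(\cdot-x)_+$, for $x$ in a bounded
set, are Donsker classes \citep[Chapter~19]{vdV98}. The ratio of their
expectations equals $\beta$ for all $x\ge u$. Therefore
$\hat\beta_m(\hat u_m+\eta)=\hat\beta_m(u+\eta)+o_P(m^{-1/2})$, which concludes
the proof.
\end{proof}

\end{document}
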